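# A short proof of Anderson localization for time quasi-periodic random Schrödinger and wave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Wang proved that Anderson localization at large disorder survives small, spatially localized, time quasi-periodic perturbations. We give a short, self-contained proof that treats the Schrödinger and wave operators together. Green's functions are estimated on a circle in the complex phase plane along which every small box is good. The argument principle and the maximum principle then carry the estimate, including its exponential decay, to the centre. The proof covers all energies and almost every Diophantine frequency.

## 1. Introduction

### The theorem

Let $d,\nu\ge1$ and $D=d+\nu$. Points of $\mathbb Z^D=\mathbb Z^d\times\mathbb Z^\nu$ are written $x=(j,n)$, and $|\cdot|$ is the maximum norm.

Let $h=\epsilon\Delta+V$ act in the variable $j$. Here $\Delta$ is the nearest-neighbour adjacency operator, and $V=(v_j)$ is i.i.d. with a bounded density $g$ supported in $[-1,1]$. Let

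$$(W\psi)(j,n)=\sum_{k=1}^\nu W_k(j)\big(\psi(j,n+e_k)+\psi(j,n-e_k)\big),\qquad \sum_{k=1}^\nu|W_k(j)|\le\delta e^{-b|j|},\tag{1}$$

with real $W_k(j)$. The rate $b>0$ is fixed, and we may assume $b\le1$ and $\delta\le1$. For $\omega\in(0,1]^\nu$ consider the self-adjoint operator

$$H=(n\cdot\omega)^q+h+W\quad\text{on }\ell^2(\mathbb Z^D),\qquad q\in\{1,2\}.$$

After a partial Fourier transform, this is the quasi-energy operator of the driven Schrödinger equation if $q=1$, and of the driven wave equation if $q=2$. See [BW, (2.2) and (6.2)]. Put

$$\mathrm{DC}(a,c)=\{\omega\in(0,1]^\nu:\ |n\cdot\omega|\ge c|n|^{-a}\text{ for all }n\in\mathbb Z^\nu\setminus\{0\}\}.$$

**Theorem.** *Let $0<\epsilon\le\epsilon_0:=(8ed\|g\|_\infty)^{-2}$ and $\eta,a,c>0$. There are $\delta_0>0$ and a set $X$ of potentials with $\mathbb P(X)\ge1-\eta$ such that the following holds. Let $q\in\{1,2\}$, and let $W$ satisfy (1) with $\delta\le\delta_0$. Then for almost every $(V,\omega)\in X\times\mathrm{DC}(a,c)$, the whole spectrum of $H$ is pure point, and every eigenfunction satisfies $|\psi(x)|\le C_\psi e^{-b|x|/5}$.*

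### Previous results

Soffer and Wang [SW] treated time-periodic perturbations. For the quasi-periodic problem, the best result I know is that of Bourgain and Wang [BW, Theorem in §5, and §6]. For small $\epsilon$, given $\eta>0$ and a bounded interval $I$, they prove localization in $I$ for all small $\delta$. Their result holds for a set of potentials of probability at least $1-\eta$ and, for each of these, a set of frequencies of measure at least $1-\eta$.

The complement of $\mathrm{DC}(\nu+1,c)$ has measure $O(c)$. By Fubini's theorem, the theorem above therefore contains theirs, for both operators.

I know of no other proof of their theorem. It combines:

- the Fröhlich–Spencer multiscale analysis for $h$, in the form of [vDK];
- a multiscale analysis in an auxiliary phase, and another in $V$, both using the Bourgain–Goldstein–Schlag lemma [BGS] for regions with many bad boxes;
- component bounds for semi-algebraic sets;
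- for the wave operator, a matrix Cartan estimate, non-rectangular regions, and an exclusion of triple resonances.

Later work on the nonlinear problem, such as [LW], also uses Cartan estimates and semi-algebraic sets.

### What is new

The proof below uses none of these tools and quotes no localization theorem. It needs only linear algebra, elementary probability, the spectral theorem and textbook complex analysis.

The main point is Lemma 1, applied in an exponentially weighted norm to a parametrix built from small boxes. It gives the size and the decay of the Green's function at once, so no resolvent expansion ever meets a bad box. There is a single induction on scales (Proposition 4).

The statement is also somewhat stronger than that of [BW]. One $\delta_0$ serves for all energies, and only a null set of Diophantine frequencies is removed.

### Credits

Bounding a resolvent inside a disc by counting its poles and applying the maximum principle is a device of Karpeshina and her coauthors; see [KS] and [KPS, Lemma 12.4, Corollary 12.5]. Our count of the poles is a form of the matrix Rouché theorem [GS]. Zeros of determinants in the complex phase are followed, by means of Schur complements, in [B, CSZ1, CSZ2].

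The moment bound in §3 is that of Aizenman and Molchanov [AM]. Sections 6 and 7 follow the double-resonance strategy of [vDK, BG, BW], and Lemma 5 is an elementary substitute for the frequency-elimination lemma of [BG]. Everything we use from these sources is proved here.

## 2. The contour lemma

**Lemma 1.** *Let $\|\cdot\|$ be a submultiplicative norm with $\|1\|=1$ on matrices indexed by a finite set $\Lambda$. Let $L(\theta)$ be a matrix polynomial. Let $F(\theta)$ be a rational matrix whose row $x$ becomes polynomial when multiplied by a scalar polynomial $f_x(\theta)$.*

*Let $U$ be an open disc with centre $\theta_0$ and radius at most $1/2$. Suppose that $f=\prod_{x\in\Lambda}f_x$ has $m$ zeros in $U$, counted with multiplicity, and none on $\partial U$. Suppose also that*

$$\|F\|\le M,\qquad \|FL-1\|\le\tfrac12\qquad\text{on }\partial U.$$

*If $0<s\le1$ and $\theta_0$ is at distance at least $s$ from the zeros of $\det L$, then $\|L(\theta_0)^{-1}\|\le2Ms^{-m}$.*

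*Proof.* On $\partial U$ the matrix $1+t(FL-1)$ is invertible for $0\le t\le1$. So $\det(FL)$ has winding number zero, and $(f\det F)\det L$ has exactly $m$ zeros in $U$. Since $f\det F$ is a polynomial, $\det L$ has at most $m$ zeros $\theta_i$ in $U$.

Let $\pi(\theta)=\prod_i(\theta-\theta_i)$. By Cramer's rule, $\pi L^{-1}$ is holomorphic on $\overline U$. On $\partial U$ we have $|\pi|\le1$ and $\|L^{-1}\|=\|(FL)^{-1}F\|\le2M$. The maximum principle gives

$$s^m\|L(\theta_0)^{-1}\|\le\|\pi(\theta_0)L(\theta_0)^{-1}\|\le2M.\qquad\square$$

## 3. Notation and the random potential

A *box* is a product of finite integer intervals. We write $B_r(x)=\{y\in\mathbb Z^D:|y-x|\le r\}$ and $B_r=B_r(0)$. A set used as a subscript denotes the restriction of a matrix to that set. We use the submultiplicative norms

$$\|A\|_{(\gamma)}=\max_x\sum_y|A(x,y)|e^{\gamma|x-y|},\qquad\gamma\ge0.$$

To each integer scale $\ell$ we attach the parameters

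$$N=\ell^{10D},\qquad T=N^{2D},\qquad K=2T^4,\qquad \kappa=e^{-\ell^{1/4}},\qquad M=e^{4\ell^{3/4}}.$$

Thus $N,T,K$ are polynomial in $\ell$, while $\kappa^{-1}$ eventually exceeds every power of $\ell$, and $M$ every power of $\kappa^{-1}$. Unless stated otherwise, constants $C$ and the meaning of "large $\ell$" depend only on $d,\nu,g,b,a,c$.

Since $\|g\|_\infty\ge1/2$, we have $\|h_Q\|_{(2)}\le1+2d\epsilon e^2\le2$ for every finite $Q\subset\mathbb Z^d$. In particular $\sigma(h_Q)\subset[-2,2]$.

**Lemma 2.** *For every finite $Q\subset\mathbb Z^d$, $z\in\mathbb C$ and $s>0$,*

$$\mathbb P\{\operatorname{dist}(z,\sigma(h_Q))\le s\}\le C|Q|^2s^{1/2}.\tag{2}$$

*Moreover, given $\eta>0$, there are $\ell_1$ and a set $X$ with $\mathbb P(X)\ge1-\eta$ such that the following hold for all $V\in X$ and $\ell\ge\ell_1$.*

**(P1)** *If $Q\subset[-2K^2,2K^2]^d$ is a box, $z\in\mathbb C$ and $\operatorname{dist}(z,\sigma(h_Q))\ge\kappa^5$, then $\|(h_Q-z)^{-1}\|_{(2)}\le M$.*

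**(P2)** *Let $p$ be any complex polynomial of degree at most $2$ in $\nu$ variables. There do not exist pairwise disjoint boxes $Q_1,\dots,Q_\ell\subset[-3N,3N]^d$ and points $n_i\in\mathbb Z^\nu$, $|n_i|\le3N$, such that $\operatorname{dist}(p(n_i),\sigma(h_{Q_i}))\le4\kappa$ for all $i$.*

*Proof.* For fixed $z$, all the inverses $G_Q=(h_Q-z)^{-1}$ exist almost surely. We have $G_Q(i,i)=(v_i-\zeta)^{-1}$ with $\zeta$ independent of $v_i$. So the average of $|G_Q(i,i)|^{1/2}$ over $v_i$ is at most $C_0:=4\|g\|_\infty$. For $i\ne j$, the resolvent identity gives

$$G_Q(i,j)=-\epsilon\,G_Q(i,i)\sum_{i'\in Q,\ i'\sim i}G_{Q\setminus\{i\}}(i',j),$$

where the sum is over nearest neighbours and does not depend on $v_i$. Since $2deC_0\epsilon^{1/2}\le1$, induction on $|Q|$ gives $\mathbb E|G_Q(i,j)|^{1/2}\le C_0e^{-|i-j|}$. Set

$$u_Q(z)=\sum_{i,j\in Q}|G_Q(i,j)|^{1/2}e^{|i-j|}.$$

Then

$$\mathbb E\,u_Q(z)\le C_0|Q|^2,\qquad \operatorname{dist}(z,\sigma(h_Q))^{-1}\le\|G_Q\|_{(2)}\le u_Q(z)^2 .$$

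Markov's inequality gives (2).

*Proof of (P1).* Outside an event of probability at most $\ell^C\kappa$, the area integral of $u_Q$ over $\{|z|\le4\}$ is at most $\kappa^{-1}$ for every box in (P1). The function $u_Q$ is subharmonic off $\sigma(h_Q)$. For $z$ as in (P1) with $|z|\le3$, the mean value inequality on the disc of radius $\kappa^5$ gives $u_Q(z)\le\kappa^{-11}$. Hence $\|G_Q\|_{(2)}\le\kappa^{-22}\le M$ for large $\ell$. For $|z|>3$, a Neumann series gives $\|G_Q\|_{(2)}\le1$.

*Proof of (P2).* Fix the $Q_i$ and $n_i$, for which there are at most $\ell^{C\ell}$ choices. As $p$ varies, the vectors $(p(n_i))_{i\le\ell}$ fill a subspace of $\mathbb C^\ell$ of dimension at most $(\nu+1)^2$. Only vectors of maximum norm at most $3$ matter. By the usual volume argument, these have a $\kappa$-net in the maximum norm with at most $\kappa^{-C}$ points.

If (P2) fails, some net point $(z_i)$ has $\operatorname{dist}(z_i,\sigma(h_{Q_i}))\le5\kappa$ for all $i$. The matrices $h_{Q_i}$ are independent. By (2), the total failure probability is at most $\kappa^{-C}(\ell^C\kappa^{1/2})^\ell\le\kappa$ for large $\ell$.

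Both failure probabilities are summable in $\ell$, so it remains to take $\ell_1$ large. $\square$

## 4. Local models and resonances

In §§4–5 we fix $V\in X$, $\omega\in\mathrm{DC}(a,c)$ and $E\in\mathbb R$. All estimates are uniform in these. For $\theta\in\mathbb C$ put

$$L(\theta)=(\tau\theta+n\cdot\omega)^q+h+W-E,\qquad L^0(\theta)=L(\theta)-W,$$

where $\tau=1$ if $q=1$, and $\tau=(1+|E|)^{-1/2}$ if $q=2$. The factor $\tau$ serves only to give uniformity at high energy. Note that $L(0)=H-E$. Translating a box by $(0,n)$ amounts to replacing $\theta$ by $\theta+n\cdot\omega/\tau$.

On a box $Q\times Q'$, the determinant of $L^0$ is the product of the scalar polynomials

$$\varphi(\theta)=(\tau\theta+n\cdot\omega)^q+\xi-E,\qquad n\in Q',\ \xi\in\sigma(h_Q).$$

If $s$ is the distance from $\theta$ to the zeros of $\varphi$, then

$$|\varphi(\theta)|\ge\tfrac14\min(s,1)^2,\qquad\text{and}\qquad|\varphi(\theta)|\le4s\ \text{ if }s\le1.\tag{3}$$

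For $q=1$ this holds because $|\varphi|=s$. For $q=2$, put $w=|E-\xi|^{1/2}$. Factoring $\varphi$ gives $\tau s\max(\tau s,w)\le|\varphi|\le\tau s(\tau s+2w)$. Since $|\xi|\le2$, we have $\tau w\le\sqrt2$. Also $\tau\ge1/2$ if $|E|\le3$, and $\tau w\ge1/2$ if $|E|\ge3$. This proves (3).

**Local models.** Fix a scale $\ell$, and let $\Lambda$ be a box or all of $\mathbb Z^D$. For $x=(j,n)\in\Lambda$ let $\Lambda_x=\Lambda\cap B_\ell(x)$. This is a box, and we denote its projection to $\mathbb Z^d$ by $Q_j$.

Call $x$ *coupled* if $|j|\le2\ell$ and $\delta>e^{-\ell}$, and *free* otherwise. Put

$$L_x=L_{\Lambda_x}\ \text{ if $x$ is coupled},\qquad L_x=L^0_{\Lambda_x}\ \text{ if $x$ is free}.$$

In the free case, the omitted entries of $W$ have modulus at most $e^{-b\ell}$.

The polynomial $f_x=\det L_x$ has degree $q|\Lambda_x|\le C\ell^D$. Let $Z_x\subset\mathbb C$ be its zero set. Call $x$ *resonant at $(\theta,E)$* if $\operatorname{dist}(\theta,Z_x)<\kappa$.

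**Lemma 3.** *For large $\ell\ge\ell_1$ and any $\Lambda,\theta,E$, at most $C\ell^{3D}$ sites of $\Lambda\cap B_{2N}$ are resonant at $(\theta,E)$.*

*Proof.* Fix $j$. As $n$ varies, the box $\Lambda_{(j,n)}-(0,n)$ takes at most $(\ell+1)^{2\nu}$ values. So there is a set of at most $C\ell^{D+2\nu}$ complex numbers such that $(j,n)$ can be resonant only if $\theta+n\cdot\omega/\tau$ is at distance less than $\kappa$ from one of them. Each of these numbers accounts for at most one $n$, because

$$|(n-n')\cdot\omega|/\tau\ge c(4N)^{-a}\ge2\kappa\qquad(n\ne n',\ |n|,|n'|\le2N).$$

So each $j$ carries at most $C\ell^{D+2\nu}$ resonant sites of $B_{2N}$.

Now let $J$ be the set of $j$ with $|j|>2\ell$ that carry such a site. These sites are free. By (3), for each $j\in J$ there is $n'$ with $|n'|\le3N$ and

$$\operatorname{dist}(p(n'),\sigma(h_{Q_j}))\le4\kappa,\qquad\text{where }p(n')=E-(\tau\theta+n'\cdot\omega)^q.$$

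By (P2), a maximal subset of $J$ with mutual distances greater than $2\ell$ has fewer than $\ell$ elements. Including those with $|j|\le2\ell$, at most $\ell(4\ell+1)^d$ values of $j$ occur. Finally, $D+2\nu+d+1\le3D$. $\square$

**The parametrix.** Let $F(\theta)$ be the matrix on $\Lambda$ whose row $x$ is row $x$ of $L_x(\theta)^{-1}$, extended by zero. Put $\gamma_R=1+1/\log R$, which lies in $(1,2)$ for $R\ge3$. Suppose that

$$\|L_x(\theta)^{-1}\|_{(\gamma_{3\ell})}\le M.\tag{4}$$

Then, for $0\le\gamma\le\gamma_{3\ell}$,

$$\sum_{y\in\Lambda}|(FL_\Lambda-1)(x,y)|\,e^{\gamma|x-y|}\le CM\big(e^{-(\gamma_{3\ell}-\gamma)\ell}+e^{-b\ell}\big).\tag{5}$$

Indeed, extending $L_x$ by zero, we have

$$(FL_\Lambda-1)(x,y)=\sum_{z\in\Lambda_x}L_x^{-1}(x,z)\big(L(z,y)-L_x(z,y)\big).$$

Only two kinds of nearest-neighbour bonds $(z,y)$ contribute. Bonds leaving $\Lambda_x$ have $|z-x|=\ell$ and coefficient at most $1$, and they give the first term in (5). The omitted bonds of $W$ give the second.

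## 5. Green's functions at all scales

Fix $\ell_0\ge\ell_1$ so large that Lemma 3 and the numerical inequalities in the next proof hold for all $\ell\ge\ell_0$. None of these requirements involves $\delta$. Set

$$R_0=\ell_0^{10D},\qquad\delta_0=e^{-R_0}.$$

**Proposition 4.** *Let $\delta\le\delta_0$. The following hold for all integers $\ell\ge\ell_0$ and $R\ge R_0$, and all $\theta\in\mathbb C$.*

**(A$_\ell$)** *For any $\Lambda$ and any $x\in\Lambda$ with $|x|\le K^2$, the bound (4) holds whenever $\operatorname{dist}(\theta,Z_x)\ge\kappa^2$.*

**(B$_R$)** *Let $\Lambda\subset B_R$ be a box and $0<s\le1/2$. If $\theta$ is at distance at least $s$ from the zeros of $\det L_\Lambda$, then $\|L_\Lambda(\theta)^{-1}\|_{(\gamma_R)}\le s^{-\sqrt R}$.*

*Proof.* We prove (A$_\ell$) outright when $\ell\le R_0$, and from (B$_{3\ell}$) when $\ell>R_0$. We prove (B$_R$) from (A$_\ell$) with $\ell=\lfloor R^{1/(10D)}\rfloor\ge\ell_0$. Since $3\ell<R$ for this $\ell$, the proposition follows by induction on $R$.

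*Proof of (A$_\ell$).* Suppose $x$ is free. Then $L_x(\theta)$ is a direct sum of matrices $h_{Q_j}-z$. By (3), each has $\operatorname{dist}(z,\sigma(h_{Q_j}))\ge\kappa^4/4\ge\kappa^5$, so (P1) gives (4).

Suppose $x=(j,n)$ is coupled. Then $e^{-\ell}<\delta_0$, so $\ell>R_0$. The box $\Lambda_x-(0,n)$ lies in $B_{3\ell}$. Applying (B$_{3\ell}$) at the shifted phase with $s=\kappa^2$ gives the bound $\kappa^{-2\sqrt{3\ell}}\le M$.

*Proof of (B$_R$).* With $\ell=\lfloor R^{1/(10D)}\rfloor$ we have $N\le R\le2N$. The set $Z=\bigcup_{x\in\Lambda}Z_x$ has at most $\ell^C$ points.

Consider the circles centred at $\theta$. The radii of those passing within $\kappa^2$ of $Z$ form a set of measure at most $2\kappa^2\ell^C<\kappa$. So there is a disc $U$ centred at $\theta$, of radius less than $\kappa$, whose boundary is at distance at least $\kappa^2$ from $Z$.

By (A$_\ell$), the bound (4) holds on $\partial U$ for *every* $x\in\Lambda$. Also $\gamma_{3\ell}-\gamma_R\ge1/(2\log\ell)$. By (5), on $\partial U$,

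$$\|F\|_{(\gamma_R)}\le M,\qquad\|FL_\Lambda-1\|_{(\gamma_R)}\le CM\big(e^{-\ell/(2\log\ell)}+e^{-b\ell}\big)\le\tfrac12 .$$

If $f_x$ has a zero in $U$, then $x$ is resonant at $(\theta,E)$. By Lemma 3, the number $m$ of zeros of $\prod_xf_x$ in $U$ satisfies $m\le C\ell^{4D}\le\sqrt R/2$. Since $2M\le2^{\sqrt R/2}$, Lemma 1 gives

$$\|L_\Lambda(\theta)^{-1}\|_{(\gamma_R)}\le2Ms^{-m}\le s^{-\sqrt R}.\qquad\square$$

## 6. Absence of double resonances

The next lemma says that a steep line is rarely close to an algebraic function. It matters that the exceptional set $S$ does not depend on the line.

**Lemma 5.** *Let $T\ge2$ be an integer. Let $P(\zeta,t)$ be a nonconstant complex polynomial of total degree at most $T$, monic in $\zeta$. Suppose its roots satisfy $|\zeta|\le T$ for all complex $t$ with $|t|\le2$. Then there is $S\subset[0,1]$ of measure at most $8/T$ such that, for all real $\alpha,\beta$ with $|\alpha|\ge2T^4$ and all $\kappa>0$,*

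$$\operatorname{mes}\{t\in[0,1]\setminus S:\ P(\cdot,t)\text{ has a root within }\kappa\text{ of }\alpha t+\beta\}\le2\kappa .$$

*Proof.* Removing repeated irreducible factors changes neither the roots nor the hypotheses. The resultant of $P$ and $\partial_\zeta P$ is then a nonzero polynomial in $t$. By the Sylvester formula, its degree is at most $2T^2$.

Divide $[0,1]$ into $T^3$ equal intervals. Let $S$ be the union of those at distance less than $T^{-3}$ from a complex zero of the resultant. Each zero accounts for at most four intervals, so $\operatorname{mes}S\le8/T$.

Let $J$ be one of the other intervals. Its open complex $T^{-3}$-neighbourhood is convex, and the roots are simple there. They are therefore given by at most $T$ holomorphic functions $\zeta_i(t)$, each bounded by $T$. Cauchy's estimate gives $|\zeta_i'|\le T^4$ on $J$.

So $\alpha t+\beta-\operatorname{Re}\zeta_i(t)$ has derivative of modulus at least $T^4$ on $J$. It lies in $[-\kappa,\kappa]$ on a subset of $J$ of measure at most $2\kappa T^{-4}$. Sum over the at most $T^4$ pairs $(J,i)$. $\square$

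From now on $W$ is fixed, and the local models are those of $\Lambda=\mathbb Z^D$. Their definition, and (3), make sense for every $(V,\omega)$.

**Lemma 6.** *For almost every $(V,\omega)$, the following holds for all but finitely many $\ell$. If $r\le N$ is a positive integer and $\lambda\in\sigma(H_{B_r})$, then no site $x$ with $K\le|x|\le K^2$ is resonant at $(0,\lambda)$.*

*Proof.* The failure set at scale $\ell$ is measurable, by continuity of roots and eigenvalues. By Borel–Cantelli, it suffices to show that its measure is summable in $\ell$. We split the sites $x=(j,n)$ into two classes.

*Sites with $|j|>2N$.* Such a site is free, and $Q_j$ is disjoint from $[-N,N]^d$. By (3), resonance implies

$$\operatorname{dist}\big(\lambda-(n'\cdot\omega)^q,\sigma(h_{Q_j})\big)\le4\kappa$$

for some $n'$ with $|n'-n|\le\ell$. Condition on $\omega$ and on the potential in $[-N,N]^d$. This fixes all the $\lambda$'s and does not affect the law of $h_{Q_j}$. There are at most $\ell^C$ choices of $(r,\lambda,x,n')$. By (2), this class contributes at most $\ell^C\kappa^{1/2}$.

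*Sites with $|j|\le2N$.* Here $|n_k|\ge K=2T^4$ for some $k$. Fix $j,r,k$, the potential, and all coordinates of $\omega$ except $t=\omega_k$.

Let $A(\zeta,t)$ be the restriction to $B_\ell((j,0))$ of $(\zeta+n'\cdot\omega)^q+h+W$, where $n'$ is the running lattice coordinate and $W$ is omitted if $(j,0)$ is free. At energy $\lambda$, the model $L_{(j,n)}(\theta)$ is a translate of $A(\tau\theta+n\cdot\omega,t)-\lambda$. Put

$$P(\zeta,t)=\det\big(A(\zeta,t)\otimes1-1\otimes H_{B_r}\big)=\prod_{\lambda\in\sigma(H_{B_r})}\det\big(A(\zeta,t)-\lambda\big),$$

with eigenvalues repeated according to multiplicity.

The first expression shows that $P$ is a polynomial in $(\zeta,t)$, monic in $\zeta$, of total degree at most $2(2\ell+1)^D(2N+1)^D\le T$. For $|t|\le2$, the matrix in that expression differs from $\zeta^q$ times the identity by a matrix of operator norm at most $C(\ell|\zeta|^{q-1}+N^q)$. So the roots satisfy $|\zeta|\le CN\le T$. Note that $P$ does not depend on $n$.

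If $(j,n)$ is resonant at $(0,\lambda)$ for some $\lambda\in\sigma(H_{B_r})$, then $P(\cdot,t)$ has a root within $\tau\kappa\le\kappa$ of

$$n\cdot\omega=n_kt+\sum_{i\ne k}n_i\omega_i .$$

By Lemma 5, the $t$ for which this happens for some $n$ with $|n_k|\ge K$ and $|n|\le K^2$ have measure at most $8/T+\ell^C\kappa$. There are at most $CN^{d+1}\le CN^D$ triples $(j,r,k)$. By Fubini, this class contributes at most $CN^{-D}+\ell^C\kappa$.

Both contributions are summable in $\ell$. $\square$

## 7. Proof of the theorem

Take $X$ from Lemma 2 and $\delta_0$ from §5. Let $\delta\le\delta_0$, and let $(V,\omega)\in X\times\mathrm{DC}(a,c)$ satisfy the conclusion of Lemma 6.

**Reduction to polynomially bounded solutions.** We recall the standard argument (compare [Si]). Let $\mu_{xy}$ be the matrix elements of the spectral measure of $H$. Put

$$w_x=(1+|x|)^D,\qquad\mu=\sum_xw_x^{-2}\mu_{xx},\qquad\Phi_E(x,y)=\frac{d\mu_{xy}}{d\mu}(E).$$

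For $\mu$-almost every $E$,

$$\sum_xw_x^{-2}\Phi_E(x,x)=1,\qquad|\Phi_E(x,y)|\le w_xw_y,\qquad(H-E)\Phi_E(\cdot,y)=0.$$

These follow from the definition of $\mu$, the Cauchy–Schwarz inequality and the spectral theorem, respectively.

So for $\mu$-almost every $E$, the equation $H\psi=E\psi$ has a nonzero polynomially bounded solution. It suffices to prove the stated decay for every such solution, since $\mu$ is then carried by the countable set of eigenvalues. Fix $E$ and $\psi$. Constants and the meaning of "large $\ell$" may now depend on all the data, including $\psi$.

**A local inequality.** Let $\lambda\in\mathbb R$, and suppose that $|x|\le K^2$ and $x$ is not resonant at $(0,\lambda)$. By (A$_\ell$), the bound (4) holds at phase $0$ and energy $\lambda$. With $L=H-\lambda$, we have

$$\psi(x)=(E-\lambda)(F\psi)(x)-\big((FL-1)\psi\big)(x),$$

an identity that involves only row $x$ of $F$. By (4), and (5) with $\gamma=0$,

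$$|\psi(x)|\le CM\big(|E-\lambda|+e^{-b\ell}\big)\max_{B_{\ell+1}(x)}|\psi|.\tag{6}$$

**Step 1: $E$ is close to an eigenvalue of a central box.** Let $\ell$ be large. By Lemma 3, at most $C\ell^{3D}<N/4$ sites of $B_{2N}$ are resonant at $(0,E)$. So there is an integer $r\in[N/2,N]$ such that no site with $|x|=r+1$ is resonant.

By (6) with $\lambda=E$, we have $|\psi(x)|\le\ell^CMe^{-b\ell}$ whenever $|x|=r+1$. Hence

$$\big\|(H_{B_r}-E)\,\psi|_{B_r}\big\|_{\ell^2}\le\ell^CMe^{-b\ell}.$$

The norm of $\psi|_{B_r}$ is bounded below as $\ell\to\infty$, and $H_{B_r}$ is self-adjoint. So there is $\lambda\in\sigma(H_{B_r})$ with $|E-\lambda|\le e^{-2b\ell/3}$.

**Step 2: decay.** By Lemma 6, inequality (6) applies with this $\lambda$ throughout the annulus $K\le|x|\le K^2$. So for every large $\ell$,

$$|\psi(x)|\le e^{-b(\ell+1)/2}\max_{B_{\ell+1}(x)}|\psi|\qquad(K\le|x|\le K^2).\tag{7}$$

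Since $K=2\ell^{80D^2}$, every sufficiently distant $x$ satisfies $2K\le|x|\le K^2/2$ for some large $\ell$. Starting from $x$, we can apply (7) a total of $\lfloor|x|/(2\ell+2)\rfloor$ times without leaving the annulus. Using the polynomial bound on $\psi$ and $\ell\le|x|^{1/2}$, we obtain

$$|\psi(x)|\le C|x|^C\,e^{-b|x|/4+(\ell+1)/2}\le e^{-b|x|/5}$$

for all large $|x|$. This proves the theorem. $\square$
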